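\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CL}[1]{\left\lceil#1\right\rceil}
\newcommand{\FL}[1]{\left\lfloor#1\right\rfloor}

\begin{document}

\title{On bar visibility and thickness of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{$(p,q)$-bar representation} of a bipartite graph uses at most $p$
horizontal bars for each vertex of the first part and at most $q$ for each
vertex of the second, with adjacency given by vertical visibility. For
$m,n\ge2$, we prove that $K_{m,n}$ is a union of graphs $G_1,\dots,G_k$, where
$G_i$ has a $(p_i,q_i)$-bar representation, if and only if
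$mn\le\sum_i(2p_im+2q_in-4)$. The case $k=1$, $p_1=q_1$ is the formula of Cao,
West, and Yang for the bar visibility number of $K_{m,n}$. The case $p_i=q_i=1$
shows that $K_{m,n}$ always has thickness $\lceil mn/(2m+2n-4)\rceil$, which
settles the cases left open by Beineke, Harary, and Moon in 1964. When the
number of bars is prescribed separately at each vertex, the conditions from
Euler's Formula are not sufficient, but they guarantee a representation with
one extra bar per vertex.
\end{abstract}

\section{Introduction}

Visibility representations encode a graph by lines of sight among objects in
the plane. Here the objects are disjoint horizontal segments, called
\emph{bars}. Two bars \emph{see} each other when they are joined by a vertical
strip of positive width that meets no other bar. The graphs that arise with
one bar per vertex are the \emph{bar visibility graphs}. They were described by
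Tamassia and Tollis and by Wismath.

\begin{theorem}[\cite{TT,Wis}]\label{TTW}
The bar visibility graphs are the graphs that can be embedded in the plane
with all cut-vertices on a common face.
\end{theorem}

Chang, Hutchinson, Jacobson, Lehel, and West~\cite{Chang} allowed several bars
per vertex. We let the number depend on the vertex.

\begin{definition}
Let $t$ assign a positive integer to each vertex of $G$. A \emph{$t$-bar
representation} of $G$ gives each vertex $v$ at most $t(v)$ bars, so that
distinct vertices are adjacent exactly when a bar of one sees a bar of the
other. A \emph{$t$-split} of $G$ is a graph having at most $t(v)$ pairwise
nonadjacent copies of each vertex $v$, such that $uv\in E(G)$ exactly when some
copy of $u$ is adjacent to some copy of $v$.

Let $X$ and $Y$ be the parts of $K_{m,n}$, with $|X|=m$ and $|Y|=n$. For
spanning subgraphs of $K_{m,n}$, we write $(p,q)$ for the function equal to $p$
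on $X$ and to $q$ on $Y$.
\end{definition}

The \emph{bar visibility number} $b(G)$ is the least constant $t$ for which
$G$ has a $t$-bar representation. The value of $b(K_{m,n})$ was found to within
$1$ in~\cite{Chang}, and exactly by Cao, West, and Yang.

\begin{theorem}[\cite{CWY}]\label{CWYthm}
$b(K_{m,n})=\CL{\frac{mn+4}{2m+2n}}$ for $m,n\ge2$.
\end{theorem}

An older problem of the same kind asks for the \emph{thickness} $\theta(G)$,
the least number of planar graphs into which $G$ decomposes. Beineke, Harary,
and Moon solved it for most complete bipartite graphs.

\begin{theorem}[\cite{BHM}]\label{BHMthm}
For $m\ge n\ge2$, we have $\theta(K_{m,n})=\CL{\frac{mn}{2m+2n-4}}$, except
possibly when $m$ and $n$ are odd and $m=\FL{\frac{2k(n-2)}{n-2k}}$ for some
integer $k$.
\end{theorem}

Both lower bounds come from Euler's Formula. In a $(p,q)$-bar representation,
the visibilities between bars for $X$ and bars for $Y$ form a planar
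$(p,q)$-split. This graph is bipartite and has at most $pm+qn$ vertices, so it
has at most $2pm+2qn-4$ edges. We show that this count is the only obstruction,
for any number of planes and any numbers of bars for the two parts in each
plane.

\begin{theorem}\label{main}
For $m,n\ge2$ and positive integers $p_1,q_1,\dots,p_k,q_k$, the following are
equivalent.
\begin{itemize}
\item[\rm(A)] $K_{m,n}$ is a union of spanning subgraphs $G_1,\dots,G_k$ such
that $G_i$ has a $(p_i,q_i)$-bar representation.
\item[\rm(B)] $K_{m,n}$ is an edge-disjoint union of spanning subgraphs
$G_1,\dots,G_k$ such that $G_i$ has a planar $(p_i,q_i)$-split.
\item[\rm(C)] $mn\le\sum_{i=1}^k(2p_im+2q_in-4)$.
\end{itemize}
\end{theorem}

Theorem~\ref{CWYthm} is the case $k=1$, $p_1=q_1$. Setting every $p_i$ and
$q_i$ equal to $1$ removes all the exceptions from Theorem~\ref{BHMthm}.

\begin{corollary}\label{thick}
$\theta(K_{m,n})=\CL{\frac{mn}{2m+2n-4}}$ for all $m,n\ge2$. This is also the
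least number of bar visibility graphs whose union is $K_{m,n}$.
\end{corollary}

One may go further and prescribe the number of bars at every vertex. Write
$t(S)=\sum_{v\in S}t(v)$. Applying Euler's Formula to subgraphs of the split
shows that a $t$-bar representation of $K_{m,n}$ requires
\begin{equation}\label{euler}
2t(A\cup B)-|A||B|\ge4
\quad\text{for all $A\subseteq X$ and $B\subseteq Y$ with $|A|,|B|\ge2$.}
\end{equation}
The converse is false, but only by one bar per vertex.

\begin{theorem}\label{unequal}
Let $m,n\ge2$.
\begin{itemize}
\item[\rm(a)] If $t$ satisfies \eqref{euler}, is constant on $Y$, and is at
least $2$ everywhere, then $K_{m,n}$ has a $t$-bar representation.
\item[\rm(b)] If $t$ satisfies \eqref{euler}, then $K_{m,n}$ has a $(t+1)$-bar
representation.
\item[\rm(c)] Condition \eqref{euler} does not guarantee a $t$-bar
representation, even when $4$ is replaced by an arbitrarily large constant.
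\end{itemize}
\end{theorem}

Section~\ref{general} describes the method. Section~\ref{secthick} proves
Corollary~\ref{thick} and the case $k\ge3$ of Theorem~\ref{main}.
Sections~\ref{secone} and~\ref{sectwo} treat $k=1$ and $k=2$, and
Section~\ref{secunequal} proves Theorem~\ref{unequal}. The proofs do not use
Theorem~\ref{CWYthm} or Theorem~\ref{BHMthm}.

There is further related work. For a survey of thickness, see~\cite{MOS}. Hu
and Chen settled some of the exceptions in Theorem~\ref{BHMthm} by determining
$\theta(K_{n+4,n})$ in~\cite{HC1} and $\theta(K_{n+8,n})$ in~\cite{HC2}.
Infinitely many exceptions lie outside these families, including $K_{29,19}$
and $K_{47,19}$. Eppstein et al.~\cite{Epp} found the complete bipartite graphs
that have planar $2$-splits. Jackson and Ringel~\cite{JR} found the least total
number of vertices in a planar split of $K_{m,n}$, with no limit at individual
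vertices.

Our constructions borrow their outline from~\cite{CWY}. The copies of vertices
of $Y$ are labeled cyclically, each vertex of $X$ first receives some
consecutive neighbors, and its other neighbors are supplied two at a time by
copies of degree $2$. The difference lies in the first stage, where
Lemma~\ref{interval} replaces the building blocks of~\cite{CWY} by at most two
intervals per vertex. We allocate these intervals by McNaughton's wrap-around
rule from scheduling theory~\cite{McN}.

\section{General approach}\label{general}

We have seen that (A) implies (C). To pass from splits to bars we use a
standard fact.

\begin{lemma}\label{twoconn}
Let $H$ be a planar graph with a given bipartition whose parts have size at
least $2$. Edges joining the parts can be added to $H$ to produce a
$2$-connected planar graph.
\end{lemma}

\begin{proof}
Add such edges for as long as planarity permits. The resulting graph, still
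called $H$, is connected, since otherwise two vertices in different parts would
lie in different components and could be joined.

Suppose that $v$ is a cut-vertex. Since $v$ is not alone in its part, it has a
neighbor $u$ of degree at least $2$. Let $C$ be the vertex set of the component
of $H-v$ containing $u$. In an embedding of the subgraph induced by
$C\cup\{v\}$, some face has consecutive boundary vertices $v,u,w$ with
$w\ne v$. Embed $H-C$ in that face, attached at $v$, with an edge $vu'$ on its
outer boundary. Now $wu'$ can be added, a contradiction.
\end{proof}

By Lemma~\ref{twoconn} and Theorem~\ref{TTW}, if a spanning subgraph $G$ of
$K_{m,n}$ has a planar $t$-split, then some $G'$ with
$G\subseteq G'\subseteq K_{m,n}$ has a $t$-bar representation. Thus (B) implies
(A). Also, $K_{m,n}$ has a $t$-bar representation if and only if it has a
planar $t$-split.

It remains to show that (C) implies (B). An \emph{interval} in a list
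$c_1,\dots,c_L$ of distinct vertices is a nonempty set of consecutive terms.
Its \emph{interior} consists of its terms other than the first and the last.

\begin{lemma}\label{interval}
Let $\mathcal I$ be a family of intervals in $c_1,\dots,c_L$, with repetition
allowed. If each $c_j$ is interior to at most two members of $\mathcal I$, then
the bipartite graph joining each member of $\mathcal I$ to its elements is
planar.
\end{lemma}

\begin{proof}
Intervals of size $1$ give pendant vertices, so we ignore them. The claim is
clear for $L\le2$, so let $L\ge3$. By adding intervals of size $3$, we may
assume for $1<j<L$ that $c_j$ is interior to exactly two members, $I_j$ and
$J_j$. Let $H_j$ be the subgraph induced by $c_1,\dots,c_j$ and the members
that begin before $c_j$. The whole graph is $H_L$. We embed $H_2,\dots,H_L$ in
turn so that, for $j<L$, some face of $H_j$ is bounded by a $4$-cycle through
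$I_j,c_j,J_j$.

The graph $H_2$ is complete bipartite with one part $\{c_1,c_2\}$. Embed it
with $I_2$ next to $J_2$.

Now suppose that $H_j$ has a face $[I_j,c_j,J_j,c_i]$. The intervals in $H_j$
that contain $c_{j+1}$ are precisely $I_j$ and $J_j$. Put $c_{j+1}$ in this
face and join it to them. This creates faces $F=[I_j,c_j,J_j,c_{j+1}]$ and
$F'=[I_j,c_i,J_j,c_{j+1}]$. The intervals beginning at $c_j$ have neighborhood
$\{c_j,c_{j+1}\}$ in $H_{j+1}$, so they can be placed side by side in $F$,
between $I_j$ and $J_j$, in any order. This embeds $H_{j+1}$.

When $j+1<L$, each of $I_{j+1}$ and $J_{j+1}$ is $I_j$, $J_j$, or one of the
new intervals. If neither is new, then $F'$ is the required face. Otherwise,
choose the order in $F$ so that $I_{j+1}$ is next to $J_{j+1}$, and use the
face between them.
\end{proof}

Through Section~\ref{sectwo} we assume (C), and we put
\[
P=\sum_i p_i,\qquad Q=\sum_i q_i,\qquad d=n-2P,\qquad e=m-2Q .
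\]
Each of the following inequalities is equivalent to (C):
\begin{align}
md&\le 2\sum_{i=1}^k(q_in-2),\label{room}\\
de&\le 4PQ-4k.\label{sym}
\end{align}
By \emph{symmetry} we mean exchanging $X$ and $Y$, which exchanges $m$ with
$n$, $p_i$ with $q_i$, and $d$ with $e$. Deleting a vertex shows that (B) for
$K_{m+1,n}$ or $K_{m,n+1}$ implies (B) for $K_{m,n}$.

We must build $k$ planar graphs, called \emph{layers}. Layer $i$ may have $p_i$
copies of each vertex of $X$ and $q_i$ copies of each vertex of $Y$. As
in~\cite{CWY}, a vertex $x\in X$ \emph{hits} $y\in Y$ if copies of them are
adjacent, and otherwise $x$ \emph{misses} $y$. Once every $x$ hits every $y$,
we obtain (B) by keeping one edge for each choice of $x$ and $y$.

\begin{definition}
Identify $Y$ with $\Z_n$, and call its elements \emph{labels}. The \emph{arc}
$[a,a']$ consists of the residues of the integers $j$ with $a\le j\le a'$. A
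\emph{pair} is an arc of size $2$. A \emph{word} is a list of copies of
vertices of $Y$, specified by their labels; its terms are called
\emph{positions}. The word $W(a,q)$ has $qn$ positions, labeled
$a,a+1,\dots,a+qn-1$ modulo $n$. A copy of $x$ \emph{takes} an interval of a
word by being joined to all its positions.
\end{definition}

Every pair occurs as an interval of $W(a,q)$, except possibly $\{a-1,a\}$ when
$q=1$. Intervals of size at most $2$ have empty interior, so
Lemma~\ref{interval} permits any number of them. If $d\le0$, then
$\CL{n/2}\le P$, and each $x$ can hit all labels using such intervals, with the
word $W(1,1)$ in every layer. Hence, by symmetry,
\begin{equation}\label{easy}
\text{(B) holds whenever $d\le0$ or $e\le0$.}
\end{equation}

\noindent\textbf{The plan:}
When $d>0$, each $x$ first takes one or two intervals having $d$ interior
positions in total. Since every position other than the ends of a word may be
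interior twice, \eqref{room} says exactly that there is room for these
intervals. We place them so that the labels missed by $x$ fall into pairs, one
for each unused copy of $x$.

Table~\ref{example} shows four typical vertices in the resulting decomposition
of $K_{29,19}$ into six planar graphs. Here $d=7$, and \eqref{room} reads
$203\le204$. Layers $1$ and $2$ use $W(1,1)$, and the others use $W(3,1)$. The
pair $\{0,1\}$ for $x_2$ can go in layer $3$, and $\{2,3\}$ must go in
layer $2$.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l}
vertex & first stage & pairs, one in each other layer\\ \hline
$x_1$ & $[1,9]$ in layer $1$ & $\{10,11\},\{12,13\},\dots,\{18,0\}$\\
$x_2$ & $[8,16]$ in layer $1$ & $\{17,18\},\{0,1\},\{2,3\},\{4,5\},\{6,7\}$\\
$x_3$ & $[15,19]$ in layer $1$, $[1,6]$ in layer $2$ &
 $\{7,8\},\{9,10\},\{11,12\},\{13,14\}$\\
$x_{10}$ & $[13,19]$ in layer $2$, $[3,6]$ in layer $3$ &
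 $\{1,2\},\{7,8\},\{9,10\},\{11,12\}$
\end{tabular}
\caption{Part of a planar decomposition of $K_{29,19}$, with labels modulo $19$.}
\label{example}
\end{table}

\section{The thickness of $K_{m,n}$ and the case $k\ge3$}\label{secthick}

Call a set of layers a \emph{group} if the sum of $p_i$ over these layers is at
least $2$.

\begin{lemma}\label{tracks}
Statement {\rm(B)} holds in each of the following cases:
\begin{itemize}
\item[\rm(a)] $n$ is even and $P\ge2$;
\item[\rm(b)] $p_i\ge2$ and $q_i\ge2$ for some $i$;
\item[\rm(c)] the layers can be partitioned into two groups.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{easy} we may assume $d\ge1$. Since $P\ge2$, we have $d\le n-4$. In
cases (a) and (b), let all the layers form the first group, with no second
group. Give layer $i$ the word $W(1,q_i)$ if it is in the first group and
$W(3,q_i)$ if it is in the second. Every pair occurs in every layer, except
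that $\{0,1\}$ may be absent from layers of the first group and $\{2,3\}$ from
layers of the second.

The \emph{track} of layer $i$ is the list of the $q_in-2$ positions of its word
other than the two ends. Form one long list by writing down the tracks of the
first group in some order, writing them again in the same order, and then doing
the same for the second group, if there is one. By \eqref{room}, we can give
the vertices of $X$ successive \emph{runs} of $d$ entries, starting at the
beginning of the list.

A track has more than $d$ entries. Hence a run either lies in one track or
consists of a final piece of one track and an initial piece of the next. Extend
each piece of the run of $x$ by one position at each end, and let a copy of $x$
take the resulting interval. Each position is interior to at most two of these
intervals. Consecutive tracks belong to the same layer $i$ only when that layer
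is a group by itself, so that $p_i\ge2$. Thus no vertex has used too many
copies in a layer. All further copies will take pairs, so the layers will be
planar by Lemma~\ref{interval}.

Suppose first that $x$ has two intervals. Each has at least three positions,
and together they have $d+4$. If they belong to the same group, then their
labels form an arc of size $d+4$ that contains $0,1,2,3$. The other $2P-4$
labels form an arc, which we divide into $P-2$ pairs. If the intervals belong
to different groups, then $P\ge4$, the first interval ends with label $0$, and
the second begins with label $3$. Now $x$ misses $\{1,2\}$ and an arc of size
$2P-6$, which again gives $P-2$ pairs. In neither situation is $\{0,1\}$ or
$\{2,3\}$ among the pairs. We can therefore assign the pairs arbitrarily to the
$P-2$ unused copies of $x$.

Now suppose that $x$ has one interval. It hits an arc of size $d+2$, and the
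complementary arc divides into $P-1$ pairs, to be matched with the $P-1$ unused
copies. Only $\{0,1\}$, and in case (c) also $\{2,3\}$, needs attention.

In case (a), all tracks and runs have even length, so the interval of $x$
begins with an odd label and has even size. Its pairs have the form
$\{2j-1,2j\}$, so $\{0,1\}$ does not arise. In case (b), $x$ has an unused copy
in the specified layer $i$, where every pair occurs; use it for $\{0,1\}$ if
necessary. In case (c), $x$ has an unused copy in each group. If necessary, use
one in the second group for $\{0,1\}$ and one in the first group for $\{2,3\}$.
\end{proof}

\begin{lemma}\label{odd}
If $k\ge2$, then {\rm(B)} holds except possibly when $d$ and $e$ are both odd
and at least $3$.
\end{lemma}

\begin{proof}
Here $P,Q\ge2$. By \eqref{easy}, Lemma~\ref{tracks}(a), and symmetry, (B) holds
unless $d$ and $e$ are positive and odd. If $d=1$ and $m$ is odd, then
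\eqref{room} remains true with $m+1$ in place of $m$, since its right side is
even. Thus (B) holds for $K_{m+1,n}$, and hence for $K_{m,n}$. The case $e=1$
is symmetric.
\end{proof}

\begin{theorem}\label{many}
Statement {\rm(B)} holds when all $p_i$ and $q_i$ equal $1$, and also whenever
$k\ge3$.
\end{theorem}

\begin{proof}
If $k\ge4$, or if $k=3$ and some $p_i\ge2$, then Lemma~\ref{tracks}(c) applies.
By symmetry, we are also done if $k=3$ and some $q_i\ge2$. This leaves
$P=Q=k\le3$, where \eqref{sym} becomes $de\le4k(k-1)$.

For $k=1$ we have $de\le0$, and \eqref{easy} applies. For $k=2$ we have
$de\le8$, and Lemma~\ref{odd} applies. For $k=3$ we have $de\le24$, and we may
assume that $d$ and $e$ are odd with $3\le d\le e$. This forces $d=3$ and
$e\le7$. Hence $d(e+1)\le24$, so (C) holds for $K_{m+1,n}$. Since $e+1$ is
even, Lemma~\ref{odd} gives (B) for that graph.
\end{proof}

This proves Corollary~\ref{thick}. Together with Lemma~\ref{tracks}(b), it also
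gives a short proof of Theorem~\ref{CWYthm}.

\section{The case $k=1$}\label{secone}

When $n$ is odd and each label has only one copy, there is no place for the
pair absent from the word. We use a different drawing. Here and in the next
section we draw an auxiliary graph with vertex set $Y$ on the sphere. A copy of
$x$ can be placed inside a region and joined to the vertices on its boundary.
Any number of further copies can be placed \emph{along} an auxiliary edge and
joined to its two ends, provided that the edge does not pass through a region
already used. The auxiliary edges are then erased.

\begin{theorem}\label{one}
Statement {\rm(B)} holds when $k=1$.
\end{theorem}

\begin{proof}
Write $(p,q)=(p_1,q_1)$. By Theorem~\ref{many}, Lemma~\ref{tracks}(b), and
symmetry, we may assume $q=1$ and $p\ge2$. By Lemma~\ref{tracks}(a) and
\eqref{easy}, we may assume that $n$ is odd, $d\ge1$, and $m\ge3$. If $m=3$,
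then (C) says $n\le6p-4$. This remains true for the even number $n+1$, so
Lemma~\ref{tracks}(a) applies. Hence let $m\ge4$.

Put $L=n-2$, so that \eqref{room} reads $md\le2L$. Both $d$ and $L$ are odd,
and therefore $2d<L$. If $m$ is odd and $(m+1)d\le2L$, replace $m$ by $m+1$.
Let $h=\FL{m/2}$.

Rename the vertices of $Y$ as two poles $N$ and $S$ and an equatorial cycle
$\Z_L$, and join both poles to the whole equator by auxiliary edges. The
\emph{northern sector} $[a,a']$ is the union of the triangles $\{N,j,j+1\}$
with $a\le j<a'$. A copy placed in it hits $N$ and the arc $[a,a']$ of $\Z_L$.
Define southern sectors in the same way.

For each $j$ with $0\le j<h$, we treat two vertices of $X$. One has a copy in
the northern sector $[jd,(j+1)d]$ and a copy along the edge from $S$ to
$(j-1)d$. The other has a copy in the southern sector $[(j-1)d,jd]$ and a copy
along the edge from $N$ to $(j+1)d$. Since $hd\le L$, the sectors do not
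overlap, and the edges just named lie on their boundaries. Each of these
vertices misses two arcs of the equator, of even sizes $d-1$ and $L-2d-1$. The
total is $L-d-2=2p-4$, so its other $p-2$ copies finish the job along edges of
the equator.

If $m$ is odd, then one vertex $x$ remains. Write $d=2s+1$ and $r=L-hd$. From
$(2h+1)d\le2L<(2h+2)d$ we obtain $s+1\le r<d$; in particular, $s\ge1$. The
northern sector $[hd,L]$ and the southern sector $[(h-1)d,L-d]$ are unused, and
each consists of $r$ triangles. Choose $a\in\{hd,hd+1\}$ so that
$g=a-(L-d)-1$ is even, and note that $g\ge d-r-1\ge0$. Put copies of $x$ in the
southern sector $[L-d-s-1,L-d]$ and the northern sector $[a,a+s]$.

Since $h\ge2$, the integers describing these two arcs lie between $1$ and $L$.
The arcs are thus disjoint, and they contain $d+2$ vertices in total. Hence $x$
hits both poles and misses two arcs of total size $2p-4$. One has size $g$, so
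both have even size, and $p-2$ copies along the equator suffice.
\end{proof}

\section{The case $k=2$}\label{sectwo}

In the last case, one layer is drawn around an equator and the other uses a
word.

\begin{theorem}\label{two}
Statement {\rm(B)} holds when $k=2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{odd}, we may assume that $d$ and $e$ are odd and at least $3$. By
parts (b) and (c) of Lemma~\ref{tracks} and symmetry, we may assume that each
row and each column of
$\left(\begin{smallmatrix}p_1&q_1\\p_2&q_2\end{smallmatrix}\right)$ contains
a $1$. After ordering the layers, we have $(p_1,q_1)=(p,1)$ and
$(p_2,q_2)=(1,q)$, so $P=p+1$ and $Q=q+1$. This form is preserved if we
exchange both the parts and the layers.

We claim that we may assume
\begin{equation}\label{small}
P\ge3\qquad\text{and}\qquad d\le4P-5 .
\end{equation}
Start with $P\ge Q$. Since $9\le de\le4PQ-8$, we have $P\ge3$. If \eqref{small}
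fails, then $d\ge4P-3$. Since $(4P-3)(Q+1)>4PQ-8$, it follows that
$3\le e\le Q$. Thus $Q\ge3$ and $e\le4Q-5$, and \eqref{small} holds after the
exchange.

Write $d=2s+1$ and $\ell=3s+2$, where $s\ge1$. By \eqref{small}, we have
$p\ge2$ and $\ell\le n-2$. Set aside three vertices $x_1,x_2,x_3$, and divide
the rest of $X$ into $h=(m-3)/2$ \emph{couples}. Since $md$ is odd,
\eqref{room} gives
\begin{equation}\label{fit}
\ell+hd=\frac{md+1}2\le(n-2)+(qn-2).
\end{equation}

\medskip\noindent\emph{The couples.}
In layer $1$, place $0,1,\dots,n-1$ in order on the equator, and regard each
hemisphere as a convex polygon with these vertices. In layer $2$, use the word
$W(3,q)$. List the equatorial edges $\{j,j+1\}$ for $j=1,\dots,n-2$, followed
by the track of layer $2$. Skip the first $\ell$ entries, and give the couples
successive runs of $d$ entries, as \eqref{fit} permits.

If the run of a couple contains equatorial edges, forming a path from $i$ to
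$j$, then each member of the couple gets a copy in the polygon with vertex set
$\{0\}\cup[i,j]$, one in each hemisphere. If the run contains positions of the
word, then extend this piece by one position at each end, and let both members
take the resulting interval. The polygons in a hemisphere do not overlap, and
each position of the word is interior to at most two intervals.

\medskip\noindent\emph{The three special vertices.}
The polygon on $[0,3s+3]$ is still unused in both hemispheres. In the north,
cut it along the chord $\{0,s+2\}$. Give the part on $[0,s+2]$ to $x_3$ and the
part on $\{0\}\cup[s+2,3s+3]$ to $x_1$. In the south, cut it along the chord
$\{s+3,2s+4\}$, which is possible since $s\ge1$. Give the part on $[s+3,2s+4]$
to a second copy of $x_3$ and the part on $[0,s+3]\cup[2s+4,3s+3]$ to $x_2$.

\medskip\noindent\emph{An adjustment in layer $2$.}
We arrange that any number of copies in layer $2$ can be joined to the two
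labels $n-1$ and $1$. The word has at least nine positions, and it ends with
the labels $n-1,0,1,2$. Let $u,v,w$ be the first three of these four positions;
they are the last three entries of our list.

If $v$ lies in no run, then include the extra interval $\{u,v,w\}$ when
applying Lemma~\ref{interval}. After its edge to $v$ is deleted, its vertex can
be replaced by any number of vertices adjacent to $u$ and $w$. If $v$ lies in a
run, then since $d\ge3$ this is the last run, and it also contains $u$. The
intervals of that couple contain both $v$ and $w$, and those of the other
couples contain neither. In this case exchange the labels of $v$ and $w$. This
does not change the labels hit by any vertex, and it makes $n-1$ and $1$
consecutive in the word.

In both cases, every pair contained in $[3,n-1]$ still occurs in the word.

\medskip\noindent\emph{The missed labels.}
Every pair is available in layer $1$, along the equator. Using $n=d+2p+2$, we
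complete the vertices of $X$ as follows.
\begin{itemize}
\item A vertex with only an interval misses an arc of size $2p$. Use $p$ pairs
in layer $1$.
\item A vertex with a polygon and an interval hits an arc ending at $0$ and an
arc beginning at $3$, of total size $d+4$. It misses $\{1,2\}$ and an arc of
size $2p-4$. Use $p-1$ pairs in layer $1$.
\item A vertex with only a polygon $\{0\}\cup[i,i+d]$, such as $x_1$, misses
$[1,i-1]$ and $[i+d+1,n-1]$, of total size $2p$. If both sizes are odd, use
$\{n-1,1\}$ in layer $2$ and $p-1$ pairs in layer $1$. If both are even, divide
the arcs into $p$ pairs. All of these other than $\{1,2\}$ lie in $[3,n-1]$.
Since $p\ge2$, we can put one in layer $2$ and the rest in layer $1$.
\item The vertex $x_2$ misses two arcs of total size $2p-1$. Divide them into
$p-1$ pairs for layer $1$ and a single label for layer $2$.
\item The vertex $x_3$ misses $[2s+5,n-1]$, of size $2p-2$. Use one pair in
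layer $2$ and $p-2$ pairs in layer $1$.
\end{itemize}
Every vertex of $X$ now hits all of $Y$, with $p$ copies in layer $1$ and one
in layer $2$.
\end{proof}

Theorems~\ref{many}, \ref{one}, and~\ref{two} complete the proof of
Theorem~\ref{main}.

\section{Unequal numbers of bars}\label{secunequal}

We now prove Theorem~\ref{unequal}. By the remarks after Lemma~\ref{twoconn},
we may work with planar splits.

\begin{proof}[Proof of Theorem~\ref{unequal}(a)]
Let $q$ be the value of $t$ on $Y$. Put $d(x)=n-2t(x)$, so $d(x)\le n-4$, and
let $A=\{x\in X: d(x)>0\}$. We have $\sum_{x\in A}d(x)\le2(qn-2)$, by
\eqref{euler} if $|A|\ge2$ and trivially otherwise. Use the word $W(1,q)$, in
which every pair occurs because $q\ge2$.

Write its track twice, give each $x\in A$ the next $d(x)$ entries, and extend
the pieces to intervals as in Lemma~\ref{tracks}. If $x$ receives $j$
intervals, where $j\in\{1,2\}$, then it hits an arc of size $d(x)+2j$. The
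complementary arc divides into $t(x)-j$ pairs. A vertex $x\notin A$ hits all
labels using $\CL{n/2}\le t(x)$ intervals of size at most $2$. By
Lemma~\ref{interval}, the split is planar.
\end{proof}

For part (b) we use an observation of Albertson, Boutin, and
Gethner~\cite{ABG} (see also~\cite{EppB}): replacing each vertex of a forest by
two vertices, and each edge by $K_{2,2}$, yields a planar graph. The way we
split a graph into a forest is a form of the detachment method of
Nash-Williams~\cite{NW}; we include the short argument.

\begin{proof}[Proof of Theorem~\ref{unequal}(b)]
Index $X$ so that $t(x_1)\le\dots\le t(x_m)$. Partition it into classes
$X_i=\{x_{2i-1},x_{2i}\}$, the last being a singleton if $m$ is odd, and let
$w(X_i)=t(x_{2i-1})+1$. Do the same for $Y$. Let $K$ be the complete bipartite
graph whose vertices are the classes.

We claim that every nonempty $R\subseteq V(K)$ induces fewer than $w(R)$ edges.
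Let $R$ have $a$ classes from $X$ and $a'$ from $Y$. If $\min\{a,a'\}\le1$,
then $w(R)\ge2(a+a')>aa'$. Otherwise, let $A=\{x_1,\dots,x_{2a-1}\}$ and
$B=\{y_1,\dots,y_{2a'-1}\}$. The ordering gives
$2\sum_{i\le a}t(x_{2i-1})\ge t(A)$, and similarly for $B$. Since the first
classes have the least weight, \eqref{euler} yields
\[
w(R)\ge a+a'+\tfrac12t(A\cup B)>a+a'+\tfrac14(2a-1)(2a'-1)>aa'.
\]

By the claim and Hall's Theorem, $K$ has an orientation in which each vertex
$v$ has outdegree at most $w(v)$. Call $v$ \emph{free} if its outdegree is less
than $w(v)$. Every vertex has a directed path to a free vertex, since otherwise
the set $R$ of vertices it reaches would induce $w(R)$ edges.

Make one copy of $v$ for each edge leaving $v$, and one extra copy if $v$ is
free. The \emph{principal} copy of $v$ is the extra copy if $v$ is free, and
otherwise it is the copy for the first edge of a shortest directed path to a
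free vertex. Represent each edge from $u$ to $v$ by joining its own copy of $u$
to the principal copy of $v$. Every copy has outdegree at most $1$, so any
cycle would be directed and would consist of principal copies. This is
impossible, since the distance to a free vertex decreases along edges leaving
principal copies. Thus we have a $w$-split of $K$ that is a forest.

Replace each copy of a class by copies of its one or two members, and each edge
by a complete bipartite graph. By the observation from~\cite{ABG}, the result
is planar. It is a split of $K_{m,n}$ with at most $t(v)+1$ copies of each
vertex $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unequal}(c)]
For $s\ge1$, let $n=6s+3$ and $m=5s+3$. Fix $x_0\in X$. Let $t=1$ on
$Y\cup\{x_0\}$, and let $t=(n-1)/2$ on the other $5s+2$ vertices of $X$. The
left side of \eqref{euler} equals $2|B|+\sum_{x\in A}(2t(x)-|B|)$. For $B=Y$
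this is at least $2n-(n-2)-(5s+2)=s+3$. For $B\ne Y$ it is at least
$2|B|+(2-|B|)+(n-1-|B|)=n+1$. Both bounds tend to infinity with $s$.

Suppose that there is a planar $t$-split, and keep exactly one edge for each
edge of $K_{m,n}$. Thicken the star at $x_0$ to a disk with $Y$ on its
boundary. The rest of the split lies in the complementary disk on the sphere.
View $Y$, in this cyclic order, as the vertex set of a convex $n$-gon. Call the
nonempty neighborhoods of the copies of vertices of $X-\{x_0\}$ \emph{blocks}.
By planarity, a chord joining two vertices of one block cannot cross a chord
joining two vertices of another. Two blocks cannot share three vertices, since
with $x_0$ this would give $K_{3,3}$.

Triangulate each block of size at least $3$. The triangles obtained are
distinct and noncrossing, so they belong to one triangulation of the $n$-gon.
That triangulation has $6s+1$ triangles and $6s$ diagonals.

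The blocks of a vertex $x\ne x_0$ partition $Y$ into at most $(n-1)/2$ sets, so
the sum of $|D|-2$ over its blocks $D$ is at least $1$. Hence $x$ owns at least
one triangle. If it owns exactly one, then all its other blocks have size $2$;
call such a triangle \emph{lone}. These blocks of size $2$ cannot cross the
sides of the triangle, so each side of a lone triangle cuts off an even number
of vertices of $Y$.

Since $n-2$ is odd, two lone triangles cannot share a diagonal. Every diagonal
is thus a side of a triangle that is not lone, and there are at least $2s$ such
triangles. Hence the number $g$ of lone triangles is at most $4s+1$, and
\[
m-1\le g+\frac{6s+1-g}{2}\le5s+1 .
\]
This contradicts $m=5s+3$.
\end{proof}

The last example depends on vertices that have only one bar. We do not know
whether \eqref{euler} guarantees a $t$-bar representation for every $t$ that is
at least $2$ everywhere.

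\end{document}
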